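\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Identification from Timing and Information Set Assumptions\\ with Fixed Effects and Nonlinear Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Proxy variable methods allow nonlinear productivity dynamics but restrict input demand. Dynamic panel methods allow fixed effects and arbitrary input demand but require linear dynamics. We show that one model can have the advantages of both. With independent, ordinary smooth shocks, the Blundell-Bond moment condition remains valid under an unknown nonlinear law of motion once its autoregressive coefficient is replaced by an unknown function. Under a completeness condition on observables, four periods then determine $K$ production coefficients up to at most $K+1$ candidates, apart from an explicit degenerate case with linear dynamics. The bound is sharp for the full model, even when all inputs are predetermined and increasing in productivity. We then give two routes to point identification. Predetermined inputs with shocks of their own identify the production function nonparametrically. With flexible inputs, Cobb-Douglas technology and nonlinear dynamics, the truth is the candidate with the lowest returns to scale.
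\end{abstract}

\section{Introduction}

Two families of estimators dominate empirical work on production functions. Both rest on assumptions about when firms choose inputs and what they know at the time. The proxy variable estimators of Olley and Pakes (1996), Levinsohn and Petrin (2003) and Ackerberg, Caves and Frazer (ACF, 2015) let productivity follow a nonlinear Markov process. In return they need an input demand that can be inverted for productivity. In their standard versions this excludes unobserved input prices, demand shocks and fixed effects. The dynamic panel estimator of Blundell and Bond (2000) allows all of these. In return it needs a linear law of motion, because linearity is what permits quasi-differencing. ACF describe the choice between the two as a trade-off.

Both families also have spurious solutions. ACF and Kim, Luo and Su (2019) found them for proxy methods. Ackerberg, Frazer, Kim, Luo and Su (AFKLS, 2023) found them for dynamic panel methods, one for each flexible input in a linear example. They propose two remedies, a sign restriction and a stronger timing assumption. Their analysis proceeds through particular input processes. It leaves open how many solutions there can be when the input process is unspecified, and when the remedies work.

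This paper addresses the trade-off and the multiplicity together. Our model has fixed effects, errors in output and an unknown nonlinear law of motion. Inputs may depend on the fixed effect, on the history of productivity and output, and on any number of other persistent unobservables. We use no proxy, first-order condition or external instrument.

The starting point is that, under mean reversion, the \emph{growth} of the production residual is a noisy measure of the \emph{level} of Markov productivity. This measure is free of the fixed effect. Its noise is additive and independent, so it can be undone. The outcome is the Blundell-Bond moment condition with an unknown function in place of the autoregressive coefficient (Theorem~\ref{t:moment}).

An unknown function could be expected to create many new solutions. Our main result is that it does not. Apart from ties between linear solutions, the solutions are affinely independent, so there are at most $K+1$ of them for $K$ coefficients (Theorem~\ref{t:count}). To our knowledge, no earlier result identifies the coefficients, even up to a finite set, with fixed effects, unknown nonlinear dynamics and no model of input choice.

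We then examine the two remedies. Neither works in general. There are $K+1$ observationally equivalent models in each of which every input is predetermined and increasing in productivity (Theorem~\ref{t:sharp}). Each remedy works under further conditions. Stronger timing gives nonparametric point identification when inputs have shocks of their own (Theorem~\ref{t:nonpar}). A sign restriction gives point identification for any number of flexible inputs with log-linear demand, with no model for the dynamics of input prices (Theorem~\ref{t:sign}).

The main result has three costs. First, the shocks must be independent of the firm's information, whereas the standard estimators need only mean independence. Second, their characteristic functions must decay no faster than a power. This excludes exactly normal shocks. We show that with normal shocks there may be no valid moment equality at all (Theorem~\ref{t:normal}), and we obtain identification for them only in a narrower class of input processes. Third, lagged data must be complete instruments in the sense of Newey and Powell (2003). We verify this from primitives for a class of nonlinear vector autoregressions.

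Several papers relax one side of the trade-off. Lee, Stoyanov and Zubanov (2019) and Abito (2019) bring fixed effects into the proxy approach and keep the proxy. Abito's treatment of the fixed effect as an errors-in-variables problem is the closest in spirit to ours. Hu, Huang and Sasaki (2020) and Brand (2020) drop invertibility and allow nonlinear dynamics by using noisy measures of the level of productivity, which a fixed effect would contaminate. Doraszelski and Li (2025a) study what survives without invertibility. Doraszelski and Li (2025b) and Utamaru (2026) allow richer dynamics than we do, using a conditionally exogenous instrument and restrictions on several input demands, respectively. Ackerberg, Hahn and Pan (2022) use timing assumptions to identify nonseparable models. Arellano, Blundell and Bonhomme (2017) study nonlinear persistent-transitory processes for earnings, and Sentana (2024) studies estimation when moment conditions have finitely many solutions.\footnote{Two of our tools are borrowed. Constructing moments by inverting an integral operator underlies functional differencing (Bonhomme (2012)), its extension to feedback (Bonhomme, Dano and Graham (2025)), and the bridge functions of Miao, Geng and Tchetgen Tchetgen (2018). The functional equation in the proof of Theorem~\ref{t:count} is of the kind used for the Darmois-Skitovich theorem (Kagan, Linnik and Rao (1973)).}

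Section 2 derives the moment condition and describes its solutions. Section 3 considers dynamic inputs, other timing assumptions and normal shocks. Section 4 explains how to find the solutions and choose among them. Proofs are in the Appendix.

\section{The Identification Problem}

Dropping the firm index, let output and productivity in period $\tau$ satisfy
\begin{equation}\label{model}
y_\tau=\alpha+x_\tau'\beta^0+\omega_\tau+\eta_\tau,\qquad \omega_{\tau+1}=g(\omega_\tau)+\xi_{\tau+1}.
\end{equation}
Here $\alpha$ is a firm fixed effect and $\eta_\tau$ is measurement error or an unanticipated shock. The vector $x_\tau\in\R^K$ holds log inputs or known functions of them, such as translog terms. We observe the joint distribution of $z_\tau=(y_\tau,x_\tau')'$ for $\tau=1,\dots,t$, where $t\ge4$. The function $g$ and all distributions are unknown. Throughout, all variables have finite moments of every order, and $\phi_V$ is the characteristic function of $V$.

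\begin{assumption}\label{a:info}
The information sets $I_\tau$ increase over time. $I_\tau$ contains $\alpha$, the values of $\omega$ and $x$ up to $\tau$, and those of $y$ up to $\tau-1$. For each $\tau$, the shocks $\eta_\tau$ and $\xi_{\tau+1}$ and the set $I_\tau$ are mutually independent. The shocks have mean zero and time-invariant distributions.
\end{assumption}

The input $x_\tau$ may respond to the current innovation $\xi_\tau$. The joint distribution of $(\alpha,\omega_1,x_1)$ is unrestricted, and stationarity is not assumed.

\begin{assumption}\label{a:g}
$g$ is infinitely differentiable and $0\le g'\le\bar\rho$ for some $\bar\rho<1$. Its derivatives of order two and higher are square integrable on $\R$.
\end{assumption}

\begin{assumption}\label{a:os}
There are $c>0$ and $n$ such that $|\phi_\xi(u)\phi_\eta(u)|\ge c(1+|u|)^{-n}$ for all $u$.
\end{assumption}

Assumption~\ref{a:g} imposes mean reversion, and curvature that fades in the tails. Assumption~\ref{a:os} is the lower bound in the ordinary smoothness condition of Fan (1991). It allows Laplace and centered gamma shocks, and $\eta_\tau\equiv0$. It also allows a normal distribution mixed with a Laplace distribution of arbitrarily small weight.

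Write $r_\tau(b)=y_\tau-x_\tau'b$ for the residual and $D(\omega)=g(\omega)-\omega$ for expected productivity growth. By Assumption~\ref{a:g}, $D$ is a decreasing bijection of $\R$. Differencing \eqref{model} gives
\begin{equation}\label{measure}
\Delta r_{t-1}(\beta^0)=D(\omega_{t-2})+e,\qquad e=\xi_{t-1}+\eta_{t-1}-\eta_{t-2},
\end{equation}
where $e$ has mean zero and is independent of $I_{t-2}$. The same equation one period later gives
\begin{equation}\label{forecast}
E[\Delta r_t(\beta^0)\mid I_{t-2}]=\gamma(D(\omega_{t-2})),\qquad \gamma(v)=E\big[D\big(g(D^{-1}(v))+\xi\big)\big].
\end{equation}
Thus the forecast of one growth rate depends on a single latent variable, which the previous growth rate measures with classical error. It remains to find a function $H$ with
\begin{equation}\label{bridge}
E[H(v+e)]=\gamma(v)\quad\text{for all }v.
\end{equation}

Let $\HH$ be the set of twice continuously differentiable functions with $H''(v)\to0$ as $|v|\to\infty$. Let $w=(x_1,\dots,x_{t-2},y_1,\dots,y_{t-3})$ be the usual dynamic panel instruments. Our moment condition is
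\begin{equation}\label{moment}
E\big[\Delta r_t(b)-H\big(\Delta r_{t-1}(b)\big)\;\big|\;w\big]=0.
\end{equation}

\begin{theorem}\label{t:moment}
Under Assumptions~\ref{a:info}--\ref{a:os}, equation \eqref{bridge} has a solution $H\in\HH$, and $(\beta^0,H)$ satisfies \eqref{moment}. This remains true with $I_{t-2}$ in place of $w$. The function $H$ does not depend on the input process, and it is affine if and only if $g$ is.
\end{theorem}

If $g(\omega)=\rho\omega$, then $H(v)=\rho v$ and \eqref{moment} is the double-differenced Blundell-Bond condition. If the shocks are Laplace with scales $\sigma_\xi$ and $\sigma_\eta$, then $H=(1-\sigma_\xi^2\partial^2)(1-\sigma_\eta^2\partial^2)^2\gamma$, where $\partial$ denotes differentiation.

Call $b$ a \emph{solution} if \eqref{moment} holds for some $H\in\HH$, and let $\B$ be the set of solutions. A solution other than $\beta^0$ is a \emph{pseudo-solution}. To describe $\B$ we need the instruments to be relevant.

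\begin{assumption}\label{a:rel}
(a) If $h$ is continuous and polynomially bounded and $E[h(\Delta z_{t-1})\mid w]=0$, then $h(\Delta z_{t-1})=0$ almost surely.

(b) The support of $\Delta z_{t-1}$ is $\R\times\X$, and some probability measure on $\X$ gives zero mass to every affine hyperplane of $\R^K$.
\end{assumption}

Both parts concern only the distribution of observables. In (b), the product form is automatic when $\eta$ has support $\R$. The condition on $\X$ holds if $\X$ has an interior point. It also holds for translog and other polynomial specifications if the support of the underlying inputs in the two periods has an interior point.

Lemma~\ref{l:var} in the Appendix derives Assumption~\ref{a:rel} when $z_\tau$ is the sum of fixed effects, output error and a nonlinear vector autoregression, all independent. That class contains versions of the AFKLS benchmark with nonlinear laws of motion for both productivity and input prices. It also contains partial adjustment models.

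\begin{theorem}\label{t:count}
Under Assumption~\ref{a:rel}, each solution $b$ has a unique function $H_b\in\HH$. Call two distinct solutions \emph{tied} if their functions are affine with the same slope. Every set of solutions containing no tied pair is affinely independent. In particular:
\begin{enumerate}
\item[(i)] If there are no ties, $\B$ has at most $K+1$ elements.
\item[(ii)] In all cases, $\B$ is a union of at most $K+1$ disjoint affine subspaces. Each is a single point or consists of tied solutions.
\item[(iii)] If Assumptions~\ref{a:info}--\ref{a:os} hold and $g$ is not affine, then $\beta^0$ is an isolated point of $\B$. It is one of at most $K+1$ solutions whose function is not affine.
\end{enumerate}
\end{theorem}

If $b$ and $b+\delta$ are tied with slope $\rho$, then $E[\delta'\Delta x_t-\rho\,\delta'\Delta x_{t-1}\mid w]$ is constant. So a tie requires a combination of inputs with exactly the same linear dynamics as a candidate productivity process. This is the case of equal persistence that AFKLS exclude by assumption. Under Assumption~\ref{a:rel}, it is the only way to have more than $K+1$ solutions.

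To see the idea, let $K=1$ and suppose that $b_1$, $b_2$ and their midpoint $b_3$ are all solutions. The third residual is the average of the other two, so its forecast is the average of their forecasts. Completeness turns this into the identity
\[
H_{b_3}\Big(\frac{v_1+v_2}{2}\Big)=\frac{H_{b_1}(v_1)+H_{b_2}(v_2)}{2}.
\]
Only affine functions with a common slope satisfy it.

By Theorem~\ref{t:moment}, $\B$ contains the coefficient of every model that satisfies Assumptions~\ref{a:info}--\ref{a:os} and generates the data. So Theorem~\ref{t:count} also bounds the identified set of the full model. Parts (i) and (ii) do not use those three assumptions. They apply to any productivity process, heteroskedastic or not, for which \eqref{moment} holds.

\section{Pseudo-Solutions under Other Assumptions}

\subsection{Dynamic Inputs}

AFKLS give three reasons to hope for fewer than $K+1$ candidates. Higher-order moments carry further information. Their pseudo-solution disappears in an example where the input is \emph{predetermined}, meaning that $x_{\tau+1}$ is in $I_\tau$. And in their benchmark the pseudo-solution reverses the sign of the input's response to productivity. The next result shows that the three together do not lower the bound.

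\begin{theorem}\label{t:sharp}
Let $b_0,\dots,b_K\in\R^K$ be affinely independent. Let $g_0,\dots,g_K$ satisfy Assumption~\ref{a:g} and map $\R$ onto $\R$, with no two of them affine with the same slope. For every $t\ge4$ there is a distribution of the data with the following properties.
\begin{enumerate}
\item[(i)] Assumption~\ref{a:rel} holds and $\B=\{b_0,\dots,b_K\}$.
\item[(ii)] For each $j$, the distribution is generated by a model with parameters $(b_j,g_j)$ that satisfies Assumptions~\ref{a:info}--\ref{a:os} and has predetermined inputs.
\item[(iii)] Suppose that, for $k=1,\dots,K$, the vector $b_k-b_0$ is a positive multiple of the $k$th unit vector and $\sup g_k'<\inf g_0'$. Then in all $K+1$ models, every component of $x_{\tau+1}$ is strictly increasing in $\omega_\tau$, given $x_\tau$ and the firm's permanent characteristics.
\end{enumerate}
\end{theorem}

With one input and linear laws, the construction has $g(\omega)=\rho\omega$ and $x_{\tau+1}=\pi+\lambda x_\tau+\theta\omega_\tau$. The pseudo-solution is $\beta^0+(\rho-\lambda)/\theta$. This is a version of the old difficulty of telling slow adjustment from persistent shocks (Blinder (1986)). If $\theta>0$ and $\lambda>\rho$, which is plausible for capital, the pseudo-solution lies \emph{below} the truth. Choosing the lower root then gives the wrong answer.

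\subsection{Stronger Timing and a Nonparametric Production Function}

The inputs in Theorem~\ref{t:sharp} have no shocks of their own. When predetermined inputs do have such shocks, much more can be said. Replace $x_\tau'\beta^0$ in \eqref{model} by $f^0(x_\tau)$ with $f^0$ unknown, and put $r_\tau(f)=y_\tau-f(x_\tau)$. Candidates $f$ are measurable functions for which each $f(x_\tau)$ has finite moments. Since inputs are predetermined, we use the instruments $w^+=(w,x_{t-1})$.

\begin{assumption}\label{a:pre}
Inputs are predetermined. There is a vector of state variables $s$ in $I_{t-2}$, which includes $x_{t-1}$ and may be otherwise unobserved, such that:
\begin{enumerate}
\item[(a)] the distribution of $x_t$ given $I_{t-2}$ depends only on $(\omega_{t-2},s)$;
\item[(b)] the distribution of $(x_{t-2},\omega_{t-2},s)$ has the same null sets as the product of the distribution of $x_{t-2}$, Lebesgue measure, and the distribution of $s$;
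\item[(c)] an integrable function of $(x_{t-2},\omega_{t-2},s)$ with mean zero given $w^+$ is almost surely zero.
\end{enumerate}
\end{assumption}

The vector $s$ may contain fixed effects and persistent prices. Parts (a) and (b) say that $x_{t-2}$ is no longer a state variable once $x_{t-1}$ is chosen, and that it cannot be inferred from the state. Part (c) is completeness for the latent state. The Appendix verifies all three in an example where inputs depend in an arbitrary nonseparable way on lagged inputs, productivity and the fixed effect.

\begin{theorem}\label{t:nonpar}
Suppose Assumptions~\ref{a:info}--\ref{a:os} and \ref{a:pre} hold and $g$ is not constant. Then $f^0$ satisfies
\[
E\big[\Delta r_t(f)-H(\Delta r_{t-1}(f))\mid w^+\big]=0
\]
for a nonconstant $H\in\HH$. For every $f$ with this property, $f(x_{t-2})-f^0(x_{t-2})$ is almost surely constant.
\end{theorem}

\subsection{Normal Shocks}

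One might try to avoid Assumption~\ref{a:os} by using a different moment condition or a longer panel. This cannot be done in general.

\begin{theorem}\label{t:normal}
Let $\xi$ and $\eta$ be normal with positive variances. Let $g$ satisfy Assumption~\ref{a:g} and be real analytic at no point of some interval. Let $t$ be any panel length. Suppose a continuous, polynomially bounded function of $(z_1,\dots,z_t)$ has mean zero for every input process and every initial condition allowed by Assumption~\ref{a:info}. Then it is identically zero.
\end{theorem}

The function in the theorem is allowed to depend on $\beta^0$, $g$ and the two variances. The theorem rules out moment equalities, but it does not rule out identification. Theorem~\ref{t:sign}(b) below applies to normal shocks and to laws of motion of this kind.

\subsection{Weaker Timing and Errors in Inputs}

Theorem~\ref{t:moment} needs only that the instruments predate the shocks in the two growth rates. Theorem~\ref{t:count} holds for any instruments that satisfy Assumption~\ref{a:rel}. So if firms learn $\xi$ up to $p$ periods in advance, both results hold with instruments lagged $p$ more periods. If $x_\tau$ is observed with an additive, mean-zero, i.i.d.\ error $\epsilon_\tau$ independent of everything else, one drops $x_{t-2}$ from the instruments and imposes Assumption~\ref{a:os} on $\eta_\tau-\epsilon_\tau'\beta^0$.

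\section{Identification}

\subsection{Reduced Form Representation}

The solutions can be located through a linear problem. Maintain Assumption~\ref{a:rel} and suppose $\X$ has an interior point. For $a\in\R^{K+1}$, consider the nonparametric instrumental variables equation
\begin{equation}\label{reduced}
E[a'\Delta z_t-h_a(\Delta z_{t-1})\mid w]=0,
\end{equation}
with $h_a$ continuous and polynomially bounded. The vectors $a$ for which it is solvable form a linear subspace. On that subspace $h_a$ is unique on $\R\times\X$ and linear in $a$.

Fix a smooth density $q$ with compact support in the interior of $\R\times\X$. Define the average gradient
\[
Ma=-\int h_a(z)\nabla q(z)\,dz.
\]
The linear map $M$ is identified. If $b$ is a solution and $a=(1,-b')'$, then $h_a(z)=H_b(a'z)$. Integration by parts gives
\[
Ma=\Big(\int H_b'(a'z)q(z)\,dz\Big)\,a.
\]
So every solution gives an eigenvector of $M$. An eigenvector $a=(1,-b')'$ gives a solution exactly when $h_a(z)=H(a'z)$ on $\R\times\X$ for some $H\in\HH$. This extends the two-root reduced form of AFKLS to many inputs and nonlinear dynamics.

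\subsection{Sign Restriction}

Now consider flexible inputs with log-linear demand,
\begin{equation}\label{demand}
x_\tau=\pi+\theta\omega_\tau+\kappa_\tau .
\end{equation}
Here $\pi$ is a vector of firm effects, $\theta\in\R^K$, and $\kappa_\tau$ collects unobserved price and demand shocks. We do not model the dynamics of $\kappa_\tau$.

\begin{assumption}\label{a:flex}
Inputs satisfy \eqref{demand}. The four blocks $(\alpha,\pi)$, $(\omega_\tau)_\tau$, $(\kappa_\tau)_\tau$ and $(\eta_\tau)_\tau$ are mutually independent and have moment generating functions that are finite near zero. The support of $\omega_1$ is $\R$, and $\phi_\xi$ has no zeros. The function $g$ maps $\R$ onto $\R$ and is not affine. The matrix $\mathrm{Cov}(\Delta\kappa_{t-1},\kappa_{t-3})$ is nonsingular.
\end{assumption}

The next theorem uses neither Assumption~\ref{a:os} nor Assumption~\ref{a:rel}. An ordinary rank condition takes the place of completeness.

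\begin{theorem}\label{t:sign}
Suppose Assumptions~\ref{a:info}, \ref{a:g} and \ref{a:flex} hold.
\begin{enumerate}
\item[(a)] Every pseudo-solution $b$ satisfies $\theta'(b-\beta^0)=1$.
\item[(b)] Suppose also that $(\kappa_\tau)_\tau$ is Gaussian. Let $b\ne\beta^0$ be the coefficient of any model that satisfies Assumptions~\ref{a:info} and \ref{a:g} and generates the same data, with any shock distributions and any input process. Then $\theta'(b-\beta^0)=1$.
\end{enumerate}
\end{theorem}

So the direction of $\theta$ is enough to select $\beta^0$. It is the unique minimizer of $\theta'b$ over $\B$ if Assumption~\ref{a:os} holds, and over the identified set in case (b). With one input, the only possible pseudo-solution is $\beta^0+1/\theta$, the point found by AFKLS in the linear model.

With several inputs, profit maximization supplies the direction. Let the technology be Cobb-Douglas with returns to scale $\nu=\sum_k\beta_k^0$. Let the firm take input prices as given and face isoelastic demand with markup $\mu$, where $\mu=1$ is perfect competition. An interior optimum requires $\nu<\mu$. The first-order conditions say that each log input equals $(x_\tau'\beta^0+\omega_\tau)/\mu$ plus terms in prices, demand shocks and fixed effects. Solving them gives \eqref{demand} with $\theta=(1,\dots,1)'/(\mu-\nu)$. Theorem~\ref{t:sign} then says that
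\[
\sum_k b_k=\mu>\nu\quad\text{for every pseudo-solution }b.
\]
All pseudo-solutions have returns to scale equal to the markup, and the truth is the one candidate with lower returns to scale. The researcher does not need to know $\mu$ or observe prices.

\subsection{More General Lessons}

A researcher who wants both fixed effects and nonlinear dynamics can keep the Blundell-Bond instruments and replace $\rho\,\Delta r_{t-1}$ by a flexible function of $\Delta r_{t-1}$. That function is not itself the law of motion, but it is affine exactly when the law of motion is.

How to choose among solutions depends on the inputs. For flexible inputs one can compare returns to scale. For slowly adjusting inputs that comparison can mislead, and uniqueness has to come from variation in inputs beyond their response to productivity.

Finally, the bound $K+1$ concerns the conditional moment. A finite set of unconditional moments can have additional roots. Multiple roots do arise in practice: Yang and Kimoto (2026) find four in a just-identified ACF system on Chilean data. Candidate roots should therefore be checked against further functions of $w$.

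\section{Conclusion}

Fixed effects and an unspecified input process do not require linear productivity dynamics. With independent, ordinary smooth shocks and complete instruments, timing and information set assumptions determine the production coefficients up to at most $K+1$ candidates, barring linear ties. They cannot do better in general. Input shocks under stronger timing, or profit maximization with flexible inputs, reduce the candidates to one under the conditions given above. We have not treated convergence rates, inference or endogenous exit. Whether the bound $K+1$ holds for the full model with normal shocks and general inputs remains open.

\section*{Appendix}

Fourier transforms are taken in the sense of tempered distributions, with $\hat h(u)=\int e^{-iu'v}h(v)\,dv$. $C_0$ is the set of continuous functions on $\R$ that vanish at infinity. A subset of $\R$ is \emph{discrete} if it has finitely many points in each bounded interval. A characteristic function is real analytic if the moment generating function is finite near zero. It is then nonzero on a dense set, and in one dimension its zeros are discrete. The first lemma collects standard facts.

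\begin{lemma}\label{l:fourier}
(a) If $h\in C_0$ and $\hat h$ is supported on a discrete set, then $h=0$.

(b) Let a random vector $V$ and a random variable $\psi$ have all moments, and put $m(u)=E[\psi e^{iu'V}]$. Let $h$ be continuous and polynomially bounded, with $E[\psi h(v+V)]=0$ for all $v$. Then $h=0$ if $m$ has no zeros. The same holds if $V$ is scalar, $h\in C_0$ and the zeros of $m$ are discrete.

(c) Let $N$ be independent of $(R,S)$, with $R$ integrable and $\phi_N\neq0$ on a dense set. If $E[R\mid S+N]=0$, then $E[R\mid S]=0$.
\end{lemma}

\begin{proof}
(a) Let $\chi$ be smooth, with a compact support containing at most one point $u_0$ of the set. Then $\chi\hat h$ is supported in $\{u_0\}$, so its inverse transform is a polynomial times $e^{iu_0v}$. That inverse transform is also the convolution of $h$ with a Schwartz function, so it vanishes at infinity. Hence it is zero. A partition of unity gives $\hat h=0$.

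(b) The function $m$ is smooth with bounded derivatives. Transforming the hypothesis gives $m\hat h=0$. So $\hat h$ is supported on the zeros of $m$, and both claims follow, the second by (a).

(c) We have $0=E[Re^{iu'(S+N)}]=E[Re^{iu'S}]\phi_N(u)$. By continuity $E[Re^{iu'S}]=0$ for all $u$. A finite signed measure is determined by its Fourier transform.
\end{proof}

\begin{lemma}\label{l:gamma}
Under Assumptions~\ref{a:info} and \ref{a:g}, $\gamma$ is smooth, $\gamma'$ is bounded, and all higher derivatives are in $L^2\cap C_0$. Moreover, $\gamma$ is affine with slope $\rho$ if and only if $g$ is.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of smooth functions with bounded first derivative and all higher derivatives in $L^2$. By Sobolev embedding those higher derivatives are in $C_0$. The class has three closure properties.

First, if $h\in\mathcal C$, then $E[h(\cdot+\xi)]\in\mathcal C$, by Minkowski's inequality.

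Second, if $h,k\in\mathcal C$ and $k$ is monotone, then $h\circ k\in\mathcal C$. Indeed, for $n\ge2$ the $n$th derivative is $h^{(n)}(k)(k')^n$ plus terms that are bounded functions times some $k^{(j)}$ with $j\ge2$. Also
\[
\int|h^{(n)}(k)|^2|k'|^{2n}\le \sup|k'|^{2n-1}\int|h^{(n)}|^2 .
\]

Third, if $k\in\mathcal C$ and $|k'|$ is bounded away from zero, then $k^{-1}\in\mathcal C$. Each higher derivative of $k^{-1}$ is a sum of bounded functions times $k^{(j)}\circ k^{-1}$ with $j\ge2$, and these are in $L^2$ by a change of variable.

Now $g,D\in\mathcal C$, $D'\le\bar\rho-1<0$, and $g\circ D^{-1}$ is monotone. Hence $\gamma\in\mathcal C$.

If $g$ is affine with slope $\rho$, substitution gives $\gamma(v)=\rho v$. Conversely, suppose $\gamma(v)=\rho v+c$, and put $k(\omega)=g(\omega)-\rho\omega=D(\omega)+(1-\rho)\omega$. Then
\[
E[k(g(\omega)+\xi)]=\rho D(\omega)+c+(1-\rho)g(\omega)=k(\omega)+c.
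\]
Differentiating gives $\sup|k'|\le\bar\rho\sup|k'|$. So $k$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:moment}]
By Assumption~\ref{a:info}, $\eta_{t-2}$, $\xi_{t-1}$ and $I_{t-2}$ are mutually independent. All three are contained in $I_{t-1}$, which is independent of $\eta_{t-1}$. So $e$ is independent of $I_{t-2}$, and $\phi_e=\phi_\xi|\phi_\eta|^2$. By Assumption~\ref{a:os}, $1/\phi_e$ is polynomially bounded.

By Lemma~\ref{l:gamma}, Plancherel's theorem and the Cauchy-Schwarz inequality, $\gamma''(v)=\int e^{iuv}p(u)\,du$ for a function $p$ with $\int(1+|u|)^n|p(u)|\,du<\infty$ for all $n$. Define
\[
L(v)=\int e^{iuv}\frac{p(u)}{\phi_e(u)}\,du.
\]
This function is real by conjugate symmetry, and it is in $C_0$ by the Riemann-Lebesgue lemma. By Fubini's theorem, $E[L(v+e)]=\gamma''(v)$.

Choose $H_0$ with $H_0''=L$. Then $\ell(v)=E[H_0(v+e)]-\gamma(v)$ has zero second derivative, so it is affine. Since $E[e]=0$, the function $H=H_0-\ell$ lies in $\HH$ and solves \eqref{bridge}. By \eqref{measure} and \eqref{forecast},
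\[
E[H(\Delta r_{t-1}(\beta^0))\mid I_{t-2}]=\gamma(D(\omega_{t-2}))=E[\Delta r_t(\beta^0)\mid I_{t-2}].
\]
This implies \eqref{moment}, since $w$ is in $I_{t-2}$. The construction uses only $g$ and the shock distributions. Finally, $L=0$ if and only if $\gamma''=0$. By Lemma~\ref{l:gamma} this holds if and only if $g$ is affine, and then $H=\gamma$ has the same slope as $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
For a solution $b$, write $a=(1,-b')'$, so that $\Delta r_\tau(b)=a'\Delta z_\tau$. Suppose $H$ and $\tilde H$ both satisfy \eqref{moment} at $b$. By Assumption~\ref{a:rel} and continuity, $H(a'z)=\tilde H(a'z)$ on $\R\times\X$. Hence $H=\tilde H$.

Solutions are affinely independent exactly when their vectors $a$ are linearly independent. Suppose a set of solutions is not, and take a minimal dependent subset $b_1,\dots,b_n$, with functions $H_1,\dots,H_n$. Then $n\ge2$ and
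\begin{equation}\label{circuit}
\sum_jc_ja_j=0\quad\text{with every }c_j\ne0.
\end{equation}
We show that these solutions are tied.

\emph{Step 1: a functional equation.} Multiply the $j$th moment condition by $c_j$ and add. By \eqref{circuit} the terms in $\Delta z_t$ cancel, leaving $E[\sum_jc_jH_j(a_j'\Delta z_{t-1})\mid w]=0$. By Assumption~\ref{a:rel} and continuity,
\begin{equation}\label{ridge}
\sum_jc_jH_j(y-x'b_j)=0\quad\text{for all }y\in\R,\ x\in\X.
\end{equation}
Differentiate twice in $y$ and take the Fourier transform in $y$. With $F_j$ the transform of $c_jH_j''$,
\begin{equation}\label{system}
\sum_je^{-iux'b_j}F_j=0\quad\text{for all }x\in\X.
\end{equation}

\emph{Step 2: each $H_j$ is affine.} Let $P$ be the measure in Assumption~\ref{a:rel}(b), and define the Gram matrix
\[
G_{jk}(u)=\int e^{-iux'(b_j-b_k)}\,dP(x).
\]
Its diagonal entries equal one. Each other entry is the Fourier transform of a probability measure on $\R$ with no atoms. Wiener's lemma (Katznelson (2004, Chapter VI)) states that, for a finite measure on $\R$, the average of the squared modulus of its transform over $[-U,U]$ tends, as $U\to\infty$, to the sum of the squared masses of its atoms. So the average of $\sum_{j\ne k}|G_{jk}(u)|^2$ tends to zero, and $G(u_0)$ is nonsingular for some $u_0$.

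The functions $x\mapsto e^{-iu_0x'b_j}$ are therefore linearly independent on $\X$. So there are $x^1,\dots,x^n\in\X$ for which the matrix $[\exp(-iu\,b_j'x^k)]_{k,j}$ is nonsingular at $u=u_0$. Its determinant is an entire function of $u$, so its real zeros form a discrete set. Away from that set the matrix has a smooth inverse. Applying the inverse to \eqref{system} at $x^1,\dots,x^n$ shows that every $F_j$ vanishes there. By Lemma~\ref{l:fourier}(a), $H_j''=0$.

\emph{Step 3: the slopes agree.} Let $\rho_j$ be the slope of $H_j$. The left side of \eqref{ridge} is now an affine function of $(y,x)$, and $\R\times\X$ lies in no hyperplane. So $\sum_jc_j\rho_ja_j=0$. Subtracting $\rho_1$ times \eqref{circuit} gives $\sum_{j\ge2}c_j(\rho_j-\rho_1)a_j=0$. By minimality, $\rho_j=\rho_1$ for all $j$. This proves the main claim.

An affinely independent subset of $\R^K$ has at most $K+1$ elements, which gives (i). For (ii), partition $\B$ into classes, grouping tied solutions together. A solution with a nonaffine function forms a class by itself. The solutions with an affine function of a given slope form an affine subspace, because \eqref{moment} is then affine in $b$ and the intercept. One representative from each class gives a set with no tied pair, so there are at most $K+1$ classes. For (iii), $H_{\beta^0}$ is not affine by Theorem~\ref{t:moment}. So $\{\beta^0\}$ is a class, and the finitely many other classes are closed.
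\end{proof}

\begin{lemma}\label{l:var}
Let $\iota=(1,0,\dots,0)'$ and suppose
\[
z_\tau=A+S_\tau+\eta_\tau\iota,\qquad S_{\tau+1}=F(S_\tau)+U_{\tau+1}.
\]
Suppose $A$, $S_1$, the $U_\tau$ and the $\eta_\tau$ are mutually independent, and the characteristic functions of $A$, $U_\tau$ and $\eta_\tau$ have no zeros. Suppose $S_1$ has support $\R^{K+1}$, $F$ is Lipschitz, and both $F$ and $F-\mathrm{id}$ are onto. Then Assumption~\ref{a:rel} holds.
\end{lemma}

\begin{proof}
By induction, each $S_\tau$ has full support. So does
\[
\Delta z_{t-1}=(F-\mathrm{id})(S_{t-2})+U_{t-1}+\Delta\eta_{t-1}\iota,
\]
which gives (b). For (a), let $E[h(\Delta z_{t-1})\mid w]=0$ and define
\[
h_1(v)=E[h(v+U_{t-1}+\Delta\eta_{t-1}\iota)],\qquad h_2(v)=E\big[h_1\big((F-\mathrm{id})(v+U_{t-2})\big)\big].
\]
Both are continuous and polynomially bounded. Since $w$ contains $z_{t-3}$, Lemma~\ref{l:fourier}(c) with $N=A+\eta_{t-3}\iota$ gives
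\[
0=E[h(\Delta z_{t-1})\mid S_{t-3}]=h_2(F(S_{t-3})).
\]
So $h_2=0$. By Lemma~\ref{l:fourier}(b), $h_1\circ(F-\mathrm{id})=0$, and hence $h_1=0$. By Lemma~\ref{l:fourier}(b) again, $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\alpha^j$ and $\omega_1^j$, $j=0,\dots,K$, be standard normal. Let the $\xi_\tau$ and $\eta_\tau$ be Laplace, and let all these variables be independent. Put
\[
\omega^j_{\tau+1}=g_j(\omega^j_\tau)+\xi_{\tau+1},
\]
with the same innovation for every $j$. The vectors $(1,-b_j')'$ form a basis of $\R^{K+1}$, so we can define $z_\tau$ by
\begin{equation}\label{construct}
y_\tau-x_\tau'b_j=\alpha^j+\omega^j_\tau+\eta_\tau,\qquad j=0,\dots,K.
\end{equation}
Subtracting equation $k$ from equation $0$, in periods $\tau$ and $\tau+1$, gives
\begin{align}
(b_k-b_0)'x_\tau&=\alpha^0-\alpha^k+\omega^0_\tau-\omega^k_\tau,\label{now}\\
(b_k-b_0)'x_{\tau+1}&=\alpha^0-\alpha^k+g_0(\omega^0_\tau)-g_k(\omega^k_\tau).\label{next}
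\end{align}
Let $I_\tau$ be generated by all the $\alpha^j$, all the $\omega^j$ up to $\tau$, and $\eta$ up to $\tau-1$. By \eqref{now} and \eqref{next} it contains $x_\tau$ and $x_{\tau+1}$. So each equation in \eqref{construct} is a model as described in (ii).

The process has the form in Lemma~\ref{l:var}. In the coordinates \eqref{construct}, $F$ acts as $(g_0,\dots,g_K)$, and $U_\tau=\xi_\tau\iota$. So Assumption~\ref{a:rel} holds. By Theorem~\ref{t:moment} and its proof, each $b_j$ is a solution and no two are tied. Suppose $b$ were a further solution. Then $\{b,b_0,\dots,b_K\}$ would have a minimal affinely dependent subset. That subset has at least three elements, so it contains two of the $b_j$. By the proof of Theorem~\ref{t:count} they would be tied, a contradiction. This proves (i).

For (iii), hold $x_\tau$ and all the $\alpha^k$ fixed. By \eqref{now}, raising any one $\omega^j_\tau$ raises all of them by the same amount. By \eqref{next}, the derivative of the $k$th input is a positive multiple of $g_0'(\omega^0_\tau)-g_k'(\omega^k_\tau)$, which is positive.
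\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonpar}]
The proof of Theorem~\ref{t:moment} uses only the true residual, and $w^+$ is in $I_{t-2}$. So $f^0$ satisfies the moment condition. If its function were constant, $\gamma$ would be constant, and so would $g$ by Lemma~\ref{l:gamma}.

Let $(f,H)$ be any solution. Put $\delta=f-f^0$ and $\bar H(v)=E[H(v+e)]$. By \eqref{forecast} and Assumption~\ref{a:pre}(a),
\[
E[\Delta r_t(f)\mid I_{t-2}]=\gamma(D(\omega_{t-2}))-E[\delta(x_t)\mid I_{t-2}]+\delta(x_{t-1})
\]
is a function $J(\omega_{t-2},s)$. By \eqref{measure},
\[
E[H(\Delta r_{t-1}(f))\mid I_{t-2}]=\bar H\big(D(\omega_{t-2})-\delta(x_{t-1})+\delta(x_{t-2})\big).
\]
The difference of the two expressions has mean zero given $w^+$. By Assumption~\ref{a:pre}(c) they are almost surely equal.

Now use Assumption~\ref{a:pre}(b) and Fubini's theorem. For almost every pair of values $x,\tilde x$ of $x_{t-2}$, there is a value of $s$ such that
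\[
\bar H\big(D(\omega)-\delta(x_{t-1})+\delta(x)\big)=J(\omega,s)=\bar H\big(D(\omega)-\delta(x_{t-1})+\delta(\tilde x)\big)
\]
for almost all $\omega$. By continuity, and because $D$ is onto, $\bar H$ has period $\delta(x)-\delta(\tilde x)$.

If $\delta(x_{t-2})$ is not almost surely constant, this period can be taken nonzero. Then $\bar H''$ is periodic and in $C_0$, so it is zero. Thus $\bar H$ is affine and periodic, hence constant. By Lemma~\ref{l:fourier}(b), $H$ is constant.
\end{proof}

\begin{proof}[An example satisfying Assumption~\ref{a:pre}]
Let $t=5$ and $\omega_1=0$. Let $g$ be onto and the shocks be standard Laplace. Let $x_{\tau+1}$ be drawn from any positive conditional density $q(\cdot\mid x_\tau,\alpha,\omega_\tau)$, subject only to finite moments. Let the $\eta_\tau$ be independent of all of this. Take $s=(x_4,\alpha)$. Part (a) holds by construction. Part (b) holds because $(x_3,\omega_3,x_4)$ has a positive density given $\alpha$.

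For (c), suppose $E[h(x_3,\omega_3,s)\mid w^+]=0$. The vector $w^+$ is equivalent to $(x_1,\dots,x_4,\alpha+\eta_1,\alpha+\omega_2+\eta_2)$. By Lemma~\ref{l:fourier}(c), $h$ has mean zero given $(x_1,\dots,x_4,\alpha,\omega_2)$. Put $k(\omega)=h(x_3,\omega,s)\,q(x_4\mid x_3,\alpha,\omega)$. For almost all $(x_3,s)$, the integral $\int k(\omega)e^{-|\omega-v|}d\omega$ therefore converges absolutely and vanishes at $v=g(\omega_2)$ for almost all $\omega_2$. By continuity it vanishes for all $v$. Applying $1-\partial_v^2$ in the sense of distributions gives $k=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:normal}]
Take $\alpha=0$, a constant $\omega_1$, and any deterministic input path. It suffices to prove the following claim for every $t\ge1$: if $p$ is continuous and polynomially bounded, and
\[
E[p(\omega_1+\eta_1,\dots,\omega_t+\eta_t)]=0\quad\text{for every starting value }\omega_1,
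\]
then $p=0$. For $t=1$ this is Lemma~\ref{l:fourier}(b). For $t>1$, define
\begin{align*}
p_1(u,\omega)&=E[p(u,\omega_2+\eta_2,\dots,\omega_t+\eta_t)\mid\omega_2=\omega],\\
Q(\omega,v)&=E[p_1(\omega+\eta_1,v+\xi_2)].
\end{align*}
The function $p_1$ is continuous and polynomially bounded. So its Gaussian convolution $Q$ is real analytic on $\R^2$. By hypothesis $Q$ vanishes on the graph of $g$.

Consider the part of that graph above an open interval on which $g$ is nowhere analytic. Suppose an analytic function $W(\omega,v)$ vanishes there. Then $\partial_vW=0$ there too, since otherwise the analytic implicit function theorem would make $g$ analytic at some point. Since $\partial_\omega W+g'\partial_vW=0$ along the graph, $\partial_\omega W$ also vanishes. By induction, all partial derivatives of $Q$ vanish on this curve, so $Q=0$.

Lemma~\ref{l:fourier}(b) gives $p_1=0$. The claim for $t-1$, applied for each $u$, gives $p=0$.
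\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sign}]
Let $\delta=b-\beta^0\ne0$, $c=1-\theta'\delta$ and $X_\tau=-\delta'\Delta\kappa_\tau$. Then
\begin{equation}\label{resid}
\Delta r_\tau(b)=c\,\Delta\omega_\tau+X_\tau+\Delta\eta_\tau .
\end{equation}
By the rank condition there is $\lambda$ with $\mathrm{Cov}(\lambda'\kappa_{t-3},X_{t-1})=1$. Put $C=\mathrm{Cov}(\lambda'\kappa_{t-3},X_t)$. The following two variables are functions of $w$:
\begin{align*}
\omega^*&=r_{t-3}(\beta^0)=\omega_{t-3}+\alpha+\eta_{t-3},\\
\kappa^*&=x_{t-3}-\theta\omega^*=\kappa_{t-3}+\pi-\theta(\alpha+\eta_{t-3}).
\end{align*}
So $(\omega^*,\kappa^*)=(\omega_{t-3},\kappa_{t-3})+N$, where $N$ is a function of $(\alpha,\pi,\eta_{t-3})$. The vector $N$ is independent of the collection formed by all the $\omega_\tau$, all the $\kappa_\tau$, and $(\eta_{t-2},\eta_{t-1},\eta_t)$. Its characteristic function is analytic.

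\emph{Part (a).} Let $(b,H)$ satisfy \eqref{moment}, and suppose that $c\ne0$. Put $R=\Delta r_t(b)-H(\Delta r_{t-1}(b))$. By Lemma~\ref{l:fourier}(c),
\begin{equation}\label{latent}
E[R\mid\omega_{t-3},\kappa_{t-3}]=0.
\end{equation}
Note also that $g(\omega_{t-3})$ has support $\R$ and $\phi_\xi$ has no zeros. So Lemma~\ref{l:fourier}(b) gives, for continuous and polynomially bounded $h$,
\begin{equation}\label{inj}
E[h(\omega_{t-2})\mid\omega_{t-3}]\text{ is constant}\quad\Longrightarrow\quad h\text{ is constant}.
\end{equation}

Define
\[
\psi=\lambda'(\kappa_{t-3}-E\kappa_{t-3}),\qquad V=c\,\xi_{t-1}+X_{t-1}+\Delta\eta_{t-1},\qquad G(v)=E[\psi H(v+V)].
\]
By \eqref{resid}, $\Delta r_{t-1}(b)=cD(\omega_{t-2})+V$, and $(\psi,V)$ is independent of $(\omega_{t-3},\omega_{t-2})$. Multiply \eqref{latent} by $\psi$ and condition on $\omega_{t-3}$. This gives
\[
E[G(cD(\omega_{t-2}))\mid\omega_{t-3}]=C.
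\]
By \eqref{inj}, and because $cD$ is onto, $G$ is constant. Hence $E[\psi H''(v+V)]=0$ for all $v$. The function $m(u)=E[\psi e^{iuV}]$ is analytic and $m'(0)=i$, so its zeros are discrete. By Lemma~\ref{l:fourier}(b), $H$ is affine. Let $\rho$ be its slope.

Now condition \eqref{latent} on $\omega_{t-3}$ alone. This shows that
\[
c\,E\big[\gamma(D(\omega_{t-2}))-\rho D(\omega_{t-2})\mid\omega_{t-3}\big]
\]
is constant. By \eqref{inj}, $\gamma$ is affine. By Lemma~\ref{l:gamma} so is $g$, contrary to Assumption~\ref{a:flex}. Hence $c=0$.

\emph{Part (b).} We show that $b\in\B$, so that (a) applies. Equations \eqref{measure} and \eqref{forecast} hold in the rival model. So, on its probability space, there are variables $\tilde v$ and $\tilde e$ and a function $\tilde\gamma$ as in Lemma~\ref{l:gamma} with
\begin{equation}\label{rival}
\Delta r_{t-1}(b)=\tilde v+\tilde e,\qquad E[\Delta r_t(b)\mid w]=E[\tilde\gamma(\tilde v)\mid w].
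\end{equation}
Here $\tilde e$ has mean zero and is independent of $(\tilde v,w)$. The product $\phi_{\tilde v}\phi_{\tilde e}$ is the characteristic function of $\Delta r_{t-1}(b)$, which is analytic by Assumption~\ref{a:flex}. So each factor has discrete zeros.

For small real $\varepsilon$, define
\[
\psi_\varepsilon=\exp(\varepsilon\lambda'\kappa^*)\big/E[\exp(\varepsilon\lambda'\kappa^*)].
\]
This is a function of $w$. In the true model its factor involving $N$ integrates out by independence. Its remaining factor tilts a Gaussian vector, which shifts the mean of $(X_{t-1},X_t)$ by $(\varepsilon,C\varepsilon)$. So, by \eqref{resid},
\begin{equation}\label{tilt}
\begin{aligned}
E\big[\psi_\varepsilon e^{iu\Delta r_{t-1}(b)}\big]&=e^{iu\varepsilon}E\big[e^{iu\Delta r_{t-1}(b)}\big],\\
E[\psi_\varepsilon\Delta r_t(b)]&=E[\Delta r_t(b)]+C\varepsilon .
\end{aligned}
\end{equation}
These identities involve only observables, so they hold in the rival model too.

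Substitute \eqref{rival} into the first identity, cancel $\phi_{\tilde e}$ off its zeros, and use continuity. We find that weighting by $\psi_\varepsilon$ turns the distribution of $\tilde v$ into that of $\tilde v+\varepsilon$. Hence $\Gamma(v)=E[\tilde\gamma(\tilde v+v)]$ satisfies
\[
\Gamma(v+\varepsilon)=E[\psi_\varepsilon\,\tilde\gamma(\tilde v+v)]\quad\text{for all }v\text{ and all small }\varepsilon.
\]
The right side is analytic in $\varepsilon$ near zero, because $\tilde\gamma(\tilde v+v)$ is square integrable and $\kappa^*$ has exponential moments. So $\Gamma$ is real analytic on $\R$.

At $v=0$, \eqref{rival} and the second identity in \eqref{tilt} give $\Gamma(\varepsilon)=\Gamma(0)+C\varepsilon$ for small $\varepsilon$. By analyticity, $\Gamma$ is affine on all of $\R$. Thus $E[\tilde\gamma''(\tilde v+v)]=0$ for all $v$, and Lemma~\ref{l:fourier}(b) shows that $\tilde\gamma$ is affine. Since $\tilde e$ has mean zero and is independent of $w$, \eqref{rival} now says that $(b,\tilde\gamma)$ satisfies \eqref{moment}.
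\end{proof}

\section*{References}
\small
\begin{description}\itemsep0pt
\item[] Abito, J. M. (2019). Estimating production functions with fixed effects. MPRA Paper 97825.
\item[] Ackerberg, D., K. Caves and G. Frazer (2015). Identification properties of recent production function estimators. \emph{Econometrica} 83, 2411--2451.
\item[] Ackerberg, D., G. Frazer, K. Kim, Y. Luo and Y. Su (2023). Under-identification of structural models based on timing and information set assumptions. arXiv:2303.15170.
\item[] Ackerberg, D., J. Hahn and Q. Pan (2022). Nonparametric identification using timing and information set assumptions with an application to non-Hicks neutral productivity shocks. Working paper.
\item[] Arellano, M., R. Blundell and S. Bonhomme (2017). Earnings and consumption dynamics: a nonlinear panel data framework. \emph{Econometrica} 85, 693--734.
\item[] Blinder, A. (1986). More on the speed of adjustment in inventory models. \emph{Journal of Money, Credit and Banking} 18, 355--365.
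\item[] Blundell, R. and S. Bond (2000). GMM estimation with persistent panel data: an application to production functions. \emph{Econometric Reviews} 19, 321--340.
\item[] Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.
\item[] Bonhomme, S., K. Dano and B. Graham (2025). Moment restrictions for nonlinear panel data models with feedback. arXiv:2506.12569.
\item[] Brand, J. (2020). Estimating productivity and markups under imperfect competition. Working paper.
\item[] Doraszelski, U. and L. Li (2025a). Production function estimation without invertibility: imperfectly competitive environments and demand shocks. arXiv:2506.13520.
\item[] Doraszelski, U. and L. Li (2025b). A generalized control function approach to production function estimation. arXiv:2511.21578.
\item[] Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Annals of Statistics} 19, 1257--1272.
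\item[] Hu, Y., G. Huang and Y. Sasaki (2020). Estimating production functions with robustness against errors in the proxy variables. \emph{Journal of Econometrics} 215, 375--398.
\item[] Kagan, A., Y. Linnik and C. R. Rao (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley.
\item[] Katznelson, Y. (2004). \emph{An Introduction to Harmonic Analysis}, 3rd ed. Cambridge University Press.
\item[] Kim, K., Y. Luo and Y. Su (2019). A robust approach to estimating production functions: replication of the ACF procedure. \emph{Journal of Applied Econometrics} 34, 612--619.
\item[] Lee, Y., A. Stoyanov and N. Zubanov (2019). Olley and Pakes-style production function estimators with firm fixed effects. \emph{Oxford Bulletin of Economics and Statistics} 81, 79--97.
\item[] Levinsohn, J. and A. Petrin (2003). Estimating production functions using inputs to control for unobservables. \emph{Review of Economic Studies} 70, 317--341.
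\item[] Miao, W., Z. Geng and E. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.
\item[] Newey, W. and J. Powell (2003). Instrumental variable estimation of nonparametric models. \emph{Econometrica} 71, 1565--1578.
\item[] Olley, G. S. and A. Pakes (1996). The dynamics of productivity in the telecommunications equipment industry. \emph{Econometrica} 64, 1263--1297.
\item[] Sentana, E. (2024). Finite underidentification. CEMFI working paper, revised January 2024.
\item[] Utamaru, R. (2026). Nonparametric identification and estimation of production functions invariant to productivity dynamics. arXiv:2604.04458.
\item[] Yang, T. and R. Kimoto (2026). Identification preserving estimation with nonparametric/machine learning generated conditioning variables. arXiv:2611.38545.
\end{description}

\end{document}
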